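\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{The}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\def\Ap{A^{\scriptscriptstyle +}}
\def\Rp{\mathcal{R}^{\scriptscriptstyle +}\!(A^{\scriptscriptstyle +})}
\def\RA{\mathcal{R}(A)}
\def\C{\mathcal{C}}

\title{Ribbon groupoids of Garside groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Godelle's theorem that the ribbon groupoid of a Garside group with a $\nu$-structure is a Garside groupoid. A single maximality argument provides all four lattice operations, and most of the hypothesis turns out to be unnecessary. We also show by an example that the hypothesis cannot be removed altogether.
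\end{abstract}
\maketitle

\section{Introduction}
Garside's study of positive braids~\cite{Gar} led Dehornoy and Paris~\cite{DeP} to the notion of a Garside group, which was later extended to groupoids (see~\cite{Bes,DDGKM}). Natural examples of Garside groupoids come from \emph{ribbons}, the elements that conjugate one parabolic submonoid onto another. Paris~\cite{Par} and Godelle~\cite{God03} used them to describe normalizers in Artin-Tits groups, and Digne and Michel~\cite{DM06} showed that, in spherical type, they form a Garside groupoid. Godelle defined parabolic subgroups and ribbons in an arbitrary Garside group~\cite{God07,God}. The main result of~\cite{God} is the following (the definitions are recalled in the next sections).

\begin{The}[{\cite[Theorem~1.1]{God}}]\label{ThGod}
Let $A$ be a Garside group that has a $\nu$-structure. Then its positive ribbon category $\Rp$ is a Garside category, whose Garside groupoid is the ribbon groupoid $\RA$.
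\end{The}

The original proof has two stages. The first one builds a Garside structure on a category whose objects are all the submonoids of $\Ap$, and compares it with a groupoid of subgroups \cite[Sections~2.4, 2.5 and~3.2]{God}. The second one shows that ribbons form sublattices of that category \cite[Proposition~3.15]{God}. There the difficulty lies in the lcm's, which are obtained from lcm's of atoms by nested noetherian inductions. The argument is needed once for each side, and accordingly a $\nu$-structure consists of two families of maps, each subject to three axioms.

Ribbons were studied again in \cite{DM14}, \cite[Section~VIII.1.4]{DDGKM} and~\cite{DM22}, under hypotheses of a different kind. The most direct treatment we know is~\cite{DM22}. It assumes that the lcm of any set of atoms is the Garside element of the smallest parabolic submonoid containing them. Ribbons can then be recognized by divisibility conditions that pass to gcd's and lcm's. This does not give Theorem~\ref{ThGod}: the monoid $\langle a,b,c\mid aba=bab=c^2\rangle$ has a $\nu$-structure \cite[Section~3.3]{God}, but the assumption fails for the set $\{c\}$.

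Our purpose is to prove Theorem~\ref{ThGod} with no auxiliary category and no computation of lcm's. We use only the following one-sided condition, which is contained in the definition of a $\nu$-structure.
\begin{itemize}
\item[$(\nu)$] For every parabolic submonoid $P$ and every atom $s$ of $\Ap$, some non-trivial positive ribbon with source $P$ left-divides all the positive ribbons with source $P$ that $s$ left-divides.
\end{itemize}

\begin{The}\label{ThMain}
The conclusion of Theorem~\ref{ThGod} holds for every Garside group that satisfies~$(\nu)$.
\end{The}

The idea is to consider all the ribbons with a given source, positive or not, and to take greatest lower bounds of arbitrary sets of them instead of pairs. Least upper bounds then exist for formal reasons. In the resulting lattice, the part above $1$ describes left-divisibility in $\Rp$ and the part below $1$ describes right-divisibility.

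The ingredients are not new. The maximality argument of Proposition~\ref{PropInf} is the one Godelle uses for the gcd of two positive ribbons. Deducing joins from arbitrary meets is classical~\cite{Bir}. Sets of conjugators that are closed under gcd's and powers of $\Delta$, and the exchange of left and right by inversion, are familiar from work on the conjugacy problem~\cite{FGM,LeL,GGM}. Our contribution is the observation that together they replace the rest of the proof, as well as most of the hypothesis. Some hypothesis is needed, however:

\begin{The}\label{ThEx}
There is a Garside monoid with $24$ simple elements whose positive ribbon category is not a Garside category.
\end{The}

Section~2 contains the definitions on Garside groupoids and a few elementary facts. Theorems~\ref{ThMain} and~\ref{ThGod} are proved in Section~3. Section~4, on which these proofs do not depend, is devoted to Theorem~\ref{ThEx}. We do not revisit the results of \cite[Section~4]{God} on quasi-centralizers, presentations and semi-direct products.

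\section{Garside groupoids}
\subsection{Garside category}
We follow the conventions of~\cite{God}. Categories are small, and morphisms are composed from left to right. The sets of morphisms of $\C$ with source $x$ and with target $x$ are written $\C_{x\to\cdot}$ and $\C_{\cdot\to x}$. A \emph{factor} of $w$ is a morphism $v$ such that $w=avb$ for some $a,b$. The category is \emph{noetherian} if any sequence in which each term is a factor of the previous one is eventually constant. An \emph{atom} is a non-identity morphism that is not a product of two non-identity morphisms.

\begin{Def}[Garside category]\label{DefGar}
A \emph{Garside category} is a category $\C$ with an automorphism $\Phi$ and a morphism $\Delta(x):x\to\Phi(x)$ for each object $x$, such that:
\begin{itemize}
\item[(G1)] $v\Delta(y)=\Delta(x)\Phi(v)$ for every morphism $v:x\to y$;
\item[(G2)] $\C$ is cancellative and noetherian;
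\item[(G3)] each $\C_{x\to\cdot}$ is a lattice for left-divisibility, and each $\C_{\cdot\to x}$ is a lattice for right-divisibility;
\item[(G4)] every atom with source $x$ left-divides $\Delta(x)$.
\end{itemize}
Its \emph{Garside groupoid} $\mathcal{G}(\C)$ is obtained by formally inverting all morphisms. The left-divisors of the morphisms $\Delta(x)$ are called \emph{simple}. When there is only one object, we speak of a \emph{Garside monoid} and a \emph{Garside group}.
\end{Def}

If $v:x\to y$ and $v\overline v=\Delta(x)$, then cancelling $v$ in (G1) gives $\overline v\Phi(v)=\Delta(y)$. So (G4) is equivalent to the commutative diagram required in~\cite{God}, and the definition is left-right symmetric. The number of atoms may be infinite.

\subsection{The order of a Garside group}
Let $\Ap$ be a Garside monoid with Garside element $\Delta$. By Ore's theorem, it embeds in its Garside group $A$. We write $X^g=g^{-1}Xg$, so that (G1) gives $(\Ap)^\Delta=\Ap$. For $g,h$ in $A$, we set
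$$g\le h\iff g^{-1}h\in\Ap.$$
By (G3), the only unit of $\Ap$ is $1$. Hence $\le$ is a partial order on $A$. It extends left-divisibility and is invariant under left multiplication. The following facts are standard; we include their proofs for completeness.

\begin{Lem}\label{LemOrder}
(i) If $g<h$, then $gs\le h$ for some atom $s$ of $\Ap$.\\
(ii) Every $g$ in $A$ satisfies $\Delta^{-n}\le g\le\Delta^n$ for all large $n$.\\
(iii) Any two elements $g,h$ of $A$ have a least upper bound $g\vee h$.\\
(iv) A non-empty subset of $A$ that is bounded above has a maximal element.\\
(v) If $w=awb$ in $\Ap$, then $a=b=1$.
\end{Lem}
\begin{proof}
$(i)$ By (G2), every element of $\Ap$ is a product of atoms.\\
$(ii)$ By (G4), the inverse of an atom lies in $\Ap\Delta^{-1}$. So both $g$ and $g^{-1}$ lie in $\Ap\Delta^{-n}=\Delta^{-n}\Ap$ for large $n$.\\
$(iii)$ Multiply $g$ and $h$ on the left by a power of $\Delta$ to bring them into $\Ap$, and apply~(G3).\\
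$(iv)$ An infinite chain $d_1<d_2<\cdots$ below $g$ would give distinct elements $d_i^{-1}g$ of $\Ap$, each a factor of the previous one.\\
$(v)$ Each term of the sequence $w,wb,w,wb,\dots$ is a factor of the previous one. Hence $w=wb$, and we conclude by cancellation.
\end{proof}

\section{The ribbon groupoid}
\subsection{Parabolic submonoids and ribbons}
We write $[1,g]$ for the set of left-divisors of an element $g$ of $\Ap$, and $\wedge$ for the gcd with respect to left-divisibility.

\begin{Def}[Parabolic submonoid]\label{DefPar}
A submonoid $P$ of $\Ap$ is \emph{parabolic} if it is a sublattice for both divisibility orders and there is $\delta$ in $\Ap$ such that $P^\delta=P$ and
$$[1,\delta]=[1,\Delta]\cap P=\{\Delta\wedge p\mid p\in P\}.$$
\end{Def}

\begin{Def}[Ribbons]
For a parabolic submonoid $P$, the set of \emph{ribbons} with source $P$ is
$$R(P)=\{g\in A\mid P^g\text{ is a parabolic submonoid}\}.$$
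The objects of the \emph{ribbon groupoid} $\RA$ are the parabolic submonoids. There is one morphism from $P$ to $P^g$ for each $g$ in $R(P)$, and composition is the product of $A$. The \emph{positive ribbon category} $\Rp$ is the subcategory formed by the ribbons that lie in $\Ap$.
\end{Def}

In~\cite{God}, the object $P$ of $\RA$ is named after the standard parabolic subgroup it generates, which is only a matter of notation. In this section we need just one property of parabolic submonoids. Conjugation by $\Delta$ is an automorphism of $\Ap$ that fixes $\Delta$, so it permutes them. In other words,
\begin{equation}\label{EqDelta}
\Delta^n\in R(P)\quad\text{for every parabolic submonoid $P$ and every $n\in\mathbb Z$.}
\end{equation}

\subsection{Garside groups with a $\nu$-structure}

\begin{Def}[$\nu$-structure]\label{DefNu}
A \emph{$\nu$-function} assigns to each parabolic submonoid $P$ and each atom $s$ of $\Ap$ a positive ribbon $\nu_P(s)$ with source $P$, in such a way that
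\begin{enumerate}
\item[(a)] $\nu_P(s)$ is an atom of $\Rp$;
\item[(b)] if $g\in R(P)$ and $s\le g$, then $\nu_P(s)\le g$;
\item[(c)] $\nu_P(s)\vee\nu_P(t)\in R(P)$ for all atoms $s,t$.
\end{enumerate}
A \emph{$\tilde\nu$-function} is the mirror notion, with targets and right-divisibility. A \emph{$\nu$-structure} consists of a $\nu$-function and a $\tilde\nu$-function.
\end{Def}

Condition $(\nu)$ asks only for elements $\nu_P(s)>1$ of $R(P)$ that satisfy~(b), and we keep this notation for them. In particular, Theorem~\ref{ThGod} is a special case of Theorem~\ref{ThMain}. Everything rests on the next statement.

\begin{Prop}\label{PropInf}
Assume $(\nu)$. Let $P$ be a parabolic submonoid, and let $X$ be a non-empty subset of $R(P)$ that is bounded below in $A$. Then $X$ has a greatest lower bound in $A$, and this bound lies in $R(P)$.
\end{Prop}
\begin{proof}
Let $L$ be the set of lower bounds of $X$ that lie in $R(P)$. It contains a power of $\Delta$, by~(\ref{EqDelta}) and Lemma~\ref{LemOrder}$(ii)$, and it is bounded above by any element of $X$. So it has a maximal element $d$.

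Suppose that some lower bound $x\in A$ of $X$ does not satisfy $x\le d$. Then $d<d\vee x$, so $ds\le d\vee x$ for some atom $s$. The submonoid $Q=P^d$ is parabolic. For every $g$ in $X$ we have $d^{-1}g\in R(Q)$ and $s\le d^{-1}g$, whence $\nu_Q(s)\le d^{-1}g$. Thus $d\,\nu_Q(s)$ belongs to $L$, contradicting the maximality of~$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
We check the axioms of Definition~\ref{DefGar} for $\Rp$.

(G1) By~(\ref{EqDelta}), conjugation by $\Delta$, applied to objects and to ribbons, is an automorphism $\Phi$ of $\Rp$. Take for $\Delta(P)$ the ribbon $\Delta$ from $P$ to $P^\Delta$. The required identity is $g\Delta=\Delta g^\Delta$.

(G2) Cancellativity is inherited from $\Ap$. In a sequence of positive ribbons, each a factor of the previous one, the underlying elements of $\Ap$ are eventually constant. By Lemma~\ref{LemOrder}$(v)$, so are the sources and the targets.

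(G3) First, $(R(P),\le)$ is a lattice. Indeed, let $g,h$ lie in $R(P)$. Proposition~\ref{PropInf} applied to $\{g,h\}$ gives their meet. It also applies to the set $U$ of their common upper bounds in $R(P)$, which contains a power of $\Delta$. Since $g$ and $h$ are lower bounds of $U$, the greatest lower bound of $U$ belongs to $U$. So it is the join of $g$ and $h$ in $R(P)$.

Now, if two positive ribbons $g,h$ have source $P$, then $g^{-1}h$ is a ribbon between their targets. So $g$ left-divides $h$ in $\Rp$ if and only if $g\le h$. Likewise, if they have target $P$, then $g$ right-divides $h$ in $\Rp$ if and only if $hg^{-1}\in\Ap$, that is, $h^{-1}\le g^{-1}$. Therefore $\Rp_{P\to\cdot}$ is the ordered set $\{x\in R(P)\mid x\ge 1\}$, and inversion is an anti-isomorphism from $\Rp_{\cdot\to P}$ onto $\{x\in R(P)\mid x\le 1\}$. Both of these sets are sublattices of $R(P)$.

(G4) Let $g$ be an atom of $\Rp$ with source $P$, and choose an atom $s$ of $\Ap$ with $s\le g$. As $s\le\Delta$, the non-trivial ribbon $\nu_P(s)$ left-divides both $g$ and $\Delta(P)$ in $\Rp$. It is equal to $g$, because $g$ is an atom.

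So $\Rp$ is a Garside category. Finally, consider the natural functor from $\mathcal G(\Rp)$ to $\RA$, which is the identity on objects. It is surjective, since every ribbon $g$ is equal to $\Delta^{-n}(\Delta^ng)$, with $\Delta^ng$ positive for large $n$. By (G3), every morphism of $\mathcal G(\Rp)$ can be written $gh^{-1}$ with $g,h$ in $\Rp$. If its image is an identity, then $g$ and $h$ have the same source and are equal in $A$, so $gh^{-1}$ is an identity. Hence the functor is an isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{ThGod}. We did not need to know that the joins of $R(P)$ are those of $A$. When $(\nu)$ holds on both sides, this too follows from Proposition~\ref{PropInf}, and axiom~(c) becomes redundant.

\begin{Cor}
The monoid $\Ap$ has a $\nu$-structure if and only if it satisfies $(\nu)$ and its mirror image. In that case the gcd's and lcm's of $\Rp$, on both sides, are those of $\Ap$.
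\end{Cor}
\begin{proof}
Both conditions are clearly necessary; assume they hold. Proposition~\ref{PropInf} depends on parabolic submonoids only through~(\ref{EqDelta}), so its mirror image is valid too. After inversion, that mirror image shows that $R(P)$ is closed under $\vee$. Thus $R(P)$ is a sublattice of $A$. By the identifications made in the proof of (G3), this gives the last assertion, and hence (c) on both sides for any choice of positive ribbons $\nu_P(s)$ and $\tilde\nu_P(s)$. To get (a) while keeping (b), replace $\nu_P(s)$ by an atom of $\Rp$ that left-divides it, and proceed symmetrically on the other side.
\end{proof}

\section{A Garside group with no $\nu$-structure}
To prove Theorem~\ref{ThEx}, we use a special case of the standard construction of a Garside monoid from its simple elements.

\begin{Prop}[{see \cite[Section~2]{BDM} or \cite[Chapter~VI]{DDGKM}}]\label{PropGerm}
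Let $N$ be a finitely generated submonoid of a group, with a homomorphism $\ell:N\to\mathbb N$ that vanishes only at $1$. Let $z$ be a central element of $N$ whose set $D$ of left-divisors is a lattice for left-divisibility. Then the monoid with generating set $D-\{1\}$ and relations $x\cdot y=xy$, for $x,y,xy$ in $D-\{1\}$, is a Garside monoid with Garside element $z$. Its lattice of simple elements is $D$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{ThEx}]
Let $F$ be the free group on $a,b,u_1,u_2$, and let $\langle z\rangle$ be infinite cyclic. For $i=1,2$, consider in $F\times\langle z\rangle$ the elements
$$s_i=u_i\,ab\,u_i^{-1},\qquad v_i=(u_iab)^{-1}z,\qquad w=v_1u_1=v_2u_2=(ab)^{-1}z.$$
Let $N$ be the monoid generated by the eight elements $a,b,u_i,v_i,s_i$. Define $\ell$ by $\ell(a)=\ell(b)=\ell(u_i)=1$ and $\ell(z)=4$, so that $\ell(v_i)=1$ and $\ell(s_i)=2$.

We first determine $D$. A word in the eight generators that represents $z$ contains exactly one letter from $\{v_1,v_2\}$. Since $z$ is central, we may rotate the word so that this letter $v_i$ comes last. The remaining word represents $u_iab$. By abelianization, its letters are either $u_i,a,b$, or $u_i$ and some $s_j$. Comparing reduced words in $F$ shows that it is $u_iab$ or $s_iu_i$. So the words representing $z$ are the rotations of $u_iabv_i$ and of $s_iu_iv_i$, and the maximal chains of $D-\{1,z\}$ are
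$$\begin{array}{llll}
u_i<u_ia<u_iab,\quad & a<ab<abv_i,\quad & b<bv_i<bw,\quad & v_i<w<wa,\\[2pt]
s_i<s_iu_i=u_iab,\quad & u_i<u_iv_i, & v_i<v_is_i=abv_i. &
\end{array}$$
They involve eleven distinct elements $x$ of $F$ and the eleven elements $x^{-1}z$. Hence $D$ has $24$ elements. The incomparable pairs that have an upper bound other than $z$ are those listed below, and each has a least upper bound:
$$s_i\vee u_i=s_i\vee u_ia=u_iab,\qquad v_i\vee a=v_i\vee ab=abv_i,$$
$$bv_1\vee bv_2=bw,\qquad v_1\vee v_2=w.$$
So the finite ordered set $D$, which has a least element, is a lattice. Let $\Ap$ be the Garside monoid given by Proposition~\ref{PropGerm}.

The element $s_i$ has no non-trivial factorization in $D$, and $s_i^2\notin D$. So no defining relation applies to a power of $s_i$, and the submonoid $P_i$ generated by $s_i$ contains all the divisors of its elements. It is therefore parabolic, with $\delta=s_i$. On the other hand, the submonoid $Q$ generated by $ab$ is not parabolic, since it contains the simple element $ab$ but not its divisor $a$.

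The relations $s_iu_i=u_iab$ and $abv_i=v_is_i$ give $P_i^{u_i}=Q$ and $Q^{v_i}=P_i$, whence $Q^w=Q$. So $g_i=u_1v_i$ and $h_i=u_1wv_i$ are positive ribbons with source $P_1$. In $\Ap$ we have
$$g_1\vee g_2=u_1w=h_1\wedge h_2.$$
An lcm of $g_1$ and $g_2$ in $\Rp$ would left-divide $h_1$ and $h_2$, and would thus be equal to $u_1w$. But $u_1w$ is not a ribbon with source $P_1$, since $P_1^{u_1w}=Q$. Hence (G3) fails for $\Rp$.
\end{proof}

\end{document}
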